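\documentclass[a4paper,UKenglish,autoref]{lipics-v2019}

\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsfonts}

\title{Node connectivity queries in linear space and constant time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Node connectivity queries in linear space and constant time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{node connectivity, minimum cuts, data structures, lower bounds}
\nolinenumbers

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\lca}{\mathsf{lca}}
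\newcommand{\pcon}{\textsc{pcon}$_k(s,t)$}
\newcommand{\pcut}{\textsc{pcut}$_k(s,t)$}
\newcommand{\econ}{\textsc{con}$_k(s,t)$}
\newcommand{\mcut}{\textsc{cut}$_k(s,t)$}

\begin{document}

\maketitle

\begin{abstract}
For nodes $s,t$ of an undirected graph with $n$ nodes and $m$ edges, let $\ka(s,t)$ be their node connectivity.
We study how much space is needed to report $\min\{\ka(s,t),k+1\}$ quickly for any given pair.
The best known data structures are incomparable: that of Nutov uses $O(k^2n)$ words and has query time $O(1)$,
and that of Pettie, Saranurak \& Yin uses $O(\min\{kn\log n,\, m\log n\log k\})$ words and has query time $O(\log n)$.
We give a deterministic data structure with $O(\min\{kn,n+m\})$ words and worst case query time $O(1)$.
In particular, space linear in the size of the graph suffices to report any $\ka(s,t)$ exactly in constant time.
The data structure also returns a pointer to a minimum $st$-cut in a list of $O(kn)$ cuts;
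the earlier lists had size $O(k^2n)$ and $O(kn\log n)$.

We then raise the space lower bound from $\Omega(kn)$ bits to $\Omega(kn\log(n/k))$ bits,
and show that the list may need $\Omega(kn)$ cuts.
Hence for any fixed $\epsilon>0$ and all $k\leq n^{1-\epsilon}$, our space, query time, and list size
are all optimal up to constant factors.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes and $m$ edges.
The {\bf connectivity} $\ka(s,t)$ of distinct nodes $s,t$ is the largest size of a set of internally disjoint $st$-paths.
A set $Q\subs (V\sem\{s,t\})\cup E$ that meets every $st$-path is an {\bf $st$-cut};
Menger's Theorem says that the smallest such set has size $\ka(s,t)$.
Given an integer $1\leq k<n$, we want to preprocess $G$ for the following queries, whose names we take from Nutov \cite{N}.

\begin{tabbing}
{\pcon}: \ \ \= Is $\ka(s,t)\leq k$? \\
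{\pcut}:     \> Report an $st$-cut with at most $k$ elements, if there is one. \\
{\econ}:     \> Report the number $\min\{\ka(s,t),k+1\}$. \\
{\mcut}:     \> Report a minimum $st$-cut, provided that $\ka(s,t)\leq k$.
\end{tabbing}

As in \cite{N}, a cut is reported by a pointer into a list of cuts prepared in advance.
Space is counted in words of $\Theta(\log n)$ bits on a word RAM, unless we say ``bits''.
We account for the list separately, by its number of cuts.

For edge connectivity, the Gomory-Hu tree \cite{GH} gives space $O(n)$, query time $O(1)$, and a list of $n-1$ cuts.
For node connectivity the natural target is space $O(kn)$.
This is the size of the sparse certificate of Nagamochi \& Ibaraki \cite{NI},
which determines all the answers but needs a flow computation for each query.
Hsu \& Lu \cite{HL} reached space $O(kn)$ and time $O(1)$ for the yes/no query {\pcon}.
For {\econ}, two approaches are known, and each of them exceeds the target.
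\begin{itemize}
\item
One can apply the Hsu-Lu construction to each threshold up to $k$, which costs space $O(k^2n)$.
Nutov \cite{N} merged these structures into one tree and a table of $O(k^2n)$ exceptional pairs,
and so obtained query time $O(1)$. With a list of $O(k^2n)$ cuts he also answers {\mcut} queries in $O(1)$ time.
\item
Izsak \& Nutov \cite{IN}, following Chuzhoy \& Khanna \cite{CK}, reduced the problem to random instances
of element connectivity, which costs space $O(kn\log n)$.
Pettie, Saranurak \& Yin \cite{PSY} brought the query time of this approach down to $O(\log n)$,
and its space to $O(\min\{kn\log n,\, m\log n\log k\})$.
\end{itemize}
We show that neither the extra factor $k$ nor the extra factor $\log n$ is needed.

\begin{theorem} \label{t1}
For any graph on $n$ nodes and any $1\leq k<n$, {\econ} queries can be answered in $O(1)$ worst case time using $O(kn)$ space.
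\end{theorem}

The data structure consists of $2k+1$ rooted trees with at most $4n$ nodes each,
and two hash tables with at most $7kn$ keys in total.
A query performs at most two table lookups and two lowest common ancestor computations.

Here is the idea. We split the node set recursively, always along a cheapest cut that separates two of the current nodes.
For cuts that contain no nodes, this is the ancestor tree of Cheng \& Hu \cite{CH}.
A node that lies in the cut has to be passed to both sides;
we keep the node itself on one side and send a copy of it, a ``guest'', to the other.
New guests always go to the side that has fewer old guests.
This halving rule is borrowed from Hsu \& Lu \cite{HL} (see also \cite{N}), who use it for a single threshold.
It leaves at most $2k$ guests in each subproblem.
We then combine trees with a table of exceptional pairs, as Nutov \cite{N} does.
There are two new ingredients.
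The first is that one recursion serves all the thresholds together and creates only $O(kn)$ exceptional pairs.
The second is that the guests can be colored with $2k$ colors, so that one tree of size $O(n)$ per color
finds the step at which a guest is separated from a given node.

The same data structure reports minimum cuts, and it can be made smaller when $G$ is sparse. Let
\[
\mu=\sum_{v\in V}\min\{\deg(v),k\} \ \leq \ \min\{kn,2m\} \ .
\]

\begin{theorem} \label{t2}
With $O(n+\mu)$ space and a list of at most $32\mu+1$ cuts,
{\econ} and {\mcut} queries can be answered in $O(1)$ worst case time.
In particular, taking $k=n-1$, space $O(n+m)$ and a list of at most $64m+1$ cuts suffice to report
in $O(1)$ time $\ka(s,t)$ and a minimum $st$-cut, for every pair $s,t$.
\end{theorem}

If the space for writing down the cuts is included, the total is $O(k^2n)$,
compared to $O(k^3n)$ in \cite{N} and $O(k^2n\log n)$ in \cite{IN,PSY}. Table~\ref{tbl} summarizes the bounds.

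\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
{\bf space} & {\bf query time} & {\bf list size} & {\bf reference} \\ \hline\hline
$O(kn)$ & max-flow & -- & \cite{NI} \\ \hline
$O(k^2n)$ & $O(\log k)$ & -- & \cite{HL} \\ \hline
$O(kn\log n)$ & $O(k\log n)$ & $O(kn\log n)$ & \cite{IN} \\ \hline
$O(\min\{kn\log n,\, m\log n\log k\})$ & $O(\log n)$ & $O(kn\log n)$ & \cite{PSY} \\ \hline
$O(k^2n)$ & $O(1)$ & $O(k^2n)$ & \cite{N} \\ \hline
$O(\min\{kn,n+m\})$ & $O(1)$ & $O(\min\{kn,m\})$ & Theorems \ref{t1}, \ref{t2} \\ \hline\hline
$\Omega(kn/\log n)$ & any & -- & \cite{PSY,N26} \\ \hline
$\Omega(kn\log(n/k)/\log n)$ & any & $\Omega(kn)$ & Theorem \ref{t3} \\ \hline
\end{tabular}
\end{center}
\caption{Upper and lower bounds for {\econ} queries, with space in words.
Where a list size is given, the row applies to {\mcut} queries as well.}
\label{tbl}
\end{table}

Pettie, Saranurak \& Yin \cite{PSY} proved that {\pcon} queries already require $\Omega(kn)$ bits,
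and Nutov \cite{N26} recently extended this bound to $k$-connected graphs.
It is smaller than $kn$ words by a factor of $\log n$.
A bound of $\Omega(k\log(n/k^3))$ bits is known for the longest label in a labeling scheme \cite{KKKP},
but it does not give a corresponding bound on the total space, see \cite{PSY}.
We prove the following.

\begin{theorem} \label{t3}
Let $k\geq 1$ and $n\geq 8k$.
\begin{enumerate}[(i)]
\item
Any data structure for {\pcon} queries needs $\Omega(kn\log(n/k))$ bits in the worst case,
even on $k$-connected graphs with $n$ nodes and at most $(k+1)n$ edges.
\item
There is a graph on $n$ nodes for which any list that supports {\pcut} queries has $\Omega(kn)$ cuts.
\end{enumerate}
\end{theorem}

Thus the list size $O(kn)$ is optimal for all $k\leq n/8$.
For any fixed $\epsilon>0$, the space $O(kn)$ is optimal for $k\leq n^{1-\epsilon}$,
and the space $O(n+m)$ is optimal for $2n\leq m\leq n^{2-\epsilon}$ (take $k=\lfloor m/n\rfloor-1$), whatever the query time.
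For $k=n^{1-o(1)}$ our upper and lower bounds on the space still differ, by a factor of $\log n/\log(n/k)$.

Our constructions are deterministic and run in polynomial time.
We do not claim an improvement on the construction time of \cite{PSY},
nor on the label lengths of \cite{HL,IN}; our data structure is a centralized one.

Sections \ref{s2}, \ref{s3}, and \ref{s4} contain the proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}, in this order.

\section{Connectivity queries in general graphs (Theorem~\ref{t1})} \label{s2}

We use two standard tools, both constructible in deterministic polynomial time.
A static table of $N$ keys and values, of $O(1)$ words each, can be stored in $O(N)$ space
with $O(1)$ worst case lookup time \cite{FKS}.
A rooted tree $T$ with $N$ nodes can be stored in $O(N)$ space so that the lowest common ancestor $\lca_T(u,v)$
of any two nodes is found in $O(1)$ worst case time \cite{HT}.

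The only property of cuts that we need is that they contain few nodes.
So, like \cite{N}, we work with an arbitrary function on bisets.

\begin{definition}
A {\bf biset} on $V$ is a pair $\A=(A,A^+)$ with $A\subs A^+\subs V$.
It divides $V$ into three parts: $A$, $\p\A=A^+\sem A$, and $A^*=V\sem A^+$.
Exchanging the roles of $A$ and $A^*$ gives the biset $\A^*=(A^*,V\sem A)$.
We say that $\A$ {\bf separates} $s,t$ if one of them is in $A$ and the other is in $A^*$.
A biset family $\FF$ and a function $f:\FF\to\mathbb{R}$ are {\bf symmetric}
if $\A^*\in\FF$ and $f(\A^*)=f(\A)$ for all $\A\in\FF$.
\end{definition}

Let $\la_f(s,t)=\min\{f(\A):\A\in\FF \mbox{ separates } s,t\}$, where $\min\empt=\infty$.
A biset that attains this minimum is {\bf optimal for $s,t$}. We will prove the following.

\begin{theorem} \label{t:f}
Let $\FF$ and $f$ be symmetric, let $U\subs V$ be a nonempty set of {\bf terminals},
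and let $\ga\geq 1$ be an integer such that $|\p\A\cap U|\leq\ga$ for all $\A\in\FF$.
Then there are a list $\LL$ of at most $(7\ga+1)|U|$ members of $\FF$ and an $O(\ga|U|)$ space data structure
that, given distinct $s,t\in U$, in $O(1)$ time either returns the index in $\LL$ of a biset optimal for $s,t$,
or correctly reports that $\la_f(s,t)=\infty$.
\end{theorem}

Here terminals are specified by their numbers $1,\ldots,|U|$.
Unlike in \cite{N}, the space does not depend on the number of values that $f$ takes.

To deduce Theorem~\ref{t1}, let $\de(\A)$ be the set of edges of $G$ between $A$ and $A^*$, and let
\[
\psi(\A)=|\p\A|+|\de(\A)| \ , \qquad \FF_k=\{\A:\psi(\A)\leq k\} \ .
\]
By Menger's Theorem, $\ka(s,t)$ is the minimum of $\psi(\A)$ over all bisets $\A$ that separate $s,t$,
and $\p\A\cup\de(\A)$ is a minimum $st$-cut for any minimizer $\A$.
Apply Theorem~\ref{t:f} with $\FF=\FF_k$, $f=\psi$, $U=V$, $\ga=k$, and store the number $\psi(\A)$ for each $\A\in\LL$.
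If a query returns $\A$ then $\ka(s,t)=\psi(\A)$, and if it reports $\infty$ then $\ka(s,t)\geq k+1$.

The rest of this section proves Theorem~\ref{t:f}.
We build a rooted tree $T$ in which every node $z$ carries two disjoint sets of terminals:
a nonempty set $R_z$ of {\bf residents} and a set $\Ga_z$ of {\bf guests}. We write $S_z=R_z\cup\Ga_z$.
The tree is the result of the call Split$(U,\empt)$.

\medskip

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{{\bf Split}$(R,\Ga)$} \label{alg:split}
create a node $z$ with $R_z=R$ and $\Ga_z=\Ga$\;
\lIf{$|R|\leq\ga$}{\Return $z$ as a {\bf small leaf}}
\lIf{\textnormal{no member of $\FF$ separates two terminals of $S_z$}}{\Return $z$ as a {\bf large leaf}}
among the members of $\FF$ that separate two terminals of $S_z$, choose $\A$ with $f(\A)$ minimum\;
\lIf{$|\Ga\cap A^*|>|\Ga\cap A|$}{replace $\A$ by $\A^*$}
$\A_z\gets\A$\;
\If{$R\cap A^+\neq\empt$}{make Split$(R\cap A^+,\ \Ga\cap A^+)$ the {\bf left child} of $z$\;}
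\If{$R\cap A^*\neq\empt$}{make Split$(R\cap A^*,\ (\Ga\sem A)\cup(R\cap\p\A))$ the {\bf right child} of $z$\;}
\Return $z$\;
\end{algorithm}

\medskip

For a child $y$ of $z$ we have
\begin{equation} \label{e:S}
S_y=\left\{\begin{array}{ll}
S_z\sem A_z^* & \mbox{if $y$ is the left child,} \\
S_z\sem A_z   & \mbox{if $y$ is the right child.}
\end{array}\right.
\end{equation}
Both $A_z$ and $A_z^*$ meet $S_z$, so $S_y$ is a proper subset of $S_z$ and the recursion terminates.
Every inner node $z$ has one or two children, and their resident sets partition $R_z$.
Hence the nodes at which a terminal $s$ is a resident form a path from the root to a leaf, and we denote this leaf by $h(s)$.
In particular, $T$ has at most $|U|$ leaves. A node with two children is a {\bf fork}; there are at most $|U|-1$ forks.

\begin{lemma} \label{l:tree}
The tree $T$ has the following properties.
\begin{enumerate}[(i)]
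\item
If $z$ is an inner node, $s,t\in S_z$, and $\A_z$ separates $s,t$, then $\A_z$ is optimal for $s,t$.
\item
$|\Ga_z|\leq 2\ga$ for every node $z$, and $|\Ga_z\cap A_z^*|\leq\ga$ for every inner node $z$.
\item
$T$ has at most $(\ga+1)(|U|-1)$ inner nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds since every member of $\FF$ that separates $s,t$ was a candidate when $\A_z$ was chosen.

We prove (ii) by induction from the root, which has no guests. Let $z$ be an inner node with $|\Ga_z|\leq 2\ga$.
Since $|\Ga_z\cap A_z^*|\leq|\Ga_z\cap A_z|$, we have $|\Ga_z\cap A_z^*|\leq\ga$.
The guests of the left child are contained in $\Ga_z$.
The guests of the right child are contained in $(\Ga_z\cap A_z^*)\cup(\p\A_z\cap U)$, which has size at most $2\ga$.

For (iii), let $\Delta(z)=\sum_y|\Ga_y|-|\Ga_z|$, where $z$ is an inner node and $y$ ranges over its children.
If $z$ is a fork then $\Delta(z)=|S_z\cap\p\A_z|\leq\ga$.
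If $z$ has a single child $y$, then $R_y=R_z$ and $|S_y|<|S_z|$, so $\Delta(z)\leq -1$.
The sum of $\Delta(z)$ over the inner nodes equals the sum of $|\Ga_y|$ over the leaves, so it is non-negative.
Therefore the number of nodes with a single child is at most $\ga$ times the number of forks.
\end{proof}

To answer a query $s,t$ we will look for a node $z$ as in Lemma~\ref{l:tree}(i) on the path to $h(s)$ or on the path to $h(t)$.
This can fail because the path ends at a small leaf before the pair is separated.
It can also fail because one of the two terminals lies in $\p\A_z$ and goes left as a resident, while the other is a guest that goes only right.
The answers for such pairs will be stored explicitly.

\begin{definition}
For a node $z$ of $T$, define a set $F_z$ of unordered pairs of terminals by
\[
F_z=\left\{\begin{array}{ll}
\{st: s\in R_z,\ t\in S_z\sem\{s\}\}               & \mbox{if $z$ is a small leaf,} \\
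\empt                                              & \mbox{if $z$ is a large leaf,} \\
\{st: s\in R_z\cap\p\A_z,\ t\in\Ga_z\cap A_z^*\}   & \mbox{if $z$ is an inner node.}
\end{array}\right.
\]
The pairs in $F=\bigcup_z F_z$ are called {\bf exceptional}.
\end{definition}

A single set $F_z$ may have $\ga^2$ pairs, so bounding each of these sets separately is not enough.
We use an induction with a negative additive term, in the spirit of Mader's proof \cite{M}
that dense graphs have highly connected subgraphs, and let each guest carry $\ga$ units of credit.

\begin{lemma} \label{l:F}
$|F|\leq 6\ga|U|$.
\end{lemma}
\begin{proof}
Let $\phi(z)=\frac{1}{\ga}\sum_y|F_y|$, where $y$ ranges over the nodes of the subtree rooted at $z$.
Write $r=|R_z|$ and $g=|\Ga_z|$. We claim that
\begin{equation} \label{e:phi}
\phi(z)\leq\left\{\begin{array}{ll}
3r          & \mbox{if } r\leq\ga, \\
6r+g-2\ga   & \mbox{if } r>\ga.
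\end{array}\right.
\end{equation}
The lemma follows from (\ref{e:phi}) at the root, where $r=|U|$ and $g=0$.

If $r\leq\ga$ then $z$ is a small leaf, and $|F_z|\leq r(r+g)\leq 3\ga r$ by Lemma~\ref{l:tree}(ii).
If $z$ is a large leaf then $r>\ga$ and $\phi(z)=0$, so (\ref{e:phi}) holds as well.
Now let $z$ be an inner node, so $r>\ga$, and assume (\ref{e:phi}) for its children.
Let $r_1,g_1,\phi_1$ and $r_2,g_2,\phi_2$ be the values of $r,g,\phi$ at the left child and at the right child.
For a missing child all three values are taken to be $0$, which agrees with the first line of (\ref{e:phi}).
Let $p=|\Ga_z\cap A_z^*|$ and $q=|R_z\cap\p\A_z|$.
Then $r=r_1+r_2$ and $q\leq r_1$. Since $|F_z|=pq$ and $p,q\leq\ga$, we have
\[
\phi(z)\leq\min\{p,q\}+\phi_1+\phi_2 \ .
\]
There are four cases.
\begin{itemize}
\item
$r_1>\ga$ and $r_2>\ga$. Here $g_1+g_2=g+|S_z\cap\p\A_z|\leq g+\ga$, so
\[
\phi(z)\leq\ga+6r+(g+\ga)-4\ga=6r+g-2\ga \ .
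\]
\item
$r_1>\ga$ and $r_2\leq\ga$. Here $g_1=g-p$, so
\[
\phi(z)\leq p+(6r_1+g-p-2\ga)+3r_2\leq 6r+g-2\ga \ .
\]
\item
$r_1\leq\ga$ and $r_2>\ga$. Here $g_2\leq g+q$, so using $q\leq r_1$ we get
\[
\phi(z)\leq q+3r_1+(6r_2+g+q-2\ga)\leq 5r_1+6r_2+g-2\ga\leq 6r+g-2\ga \ .
\]
\item
$r_1\leq\ga$ and $r_2\leq\ga$. Using $q\leq r$ and $r>\ga$ we get
\[
\phi(z)\leq q+3r\leq 4r\leq 6r+g-2\ga \ .
\]
\end{itemize}
Thus (\ref{e:phi}) holds in all cases.
\end{proof}

The next lemma locates the answer for every other pair. For a fork $x$, let $x'$ denote its right child.

\begin{lemma} \label{l:query}
Let $s,t$ be distinct terminals with $st\notin F$. If $h(s)=h(t)$ then $\la_f(s,t)=\infty$.
Otherwise $x=\lca_T(h(s),h(t))$ is a fork; name the two terminals so that $s\in R_{x'}$,
and let $P$ be the path in $T$ from $x'$ down to $h(s)$. Then the following holds.
\begin{enumerate}[(i)]
\item
If $t\notin\p\A_x$ then $\A_x$ is optimal for $s,t$.
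\item
If $t\in\p\A_x$ then $t\in\Ga_{x'}$. In this case, if $t$ is a guest at every node of $P$ then $\la_f(s,t)=\infty$.
If not, and $zy$ is the first edge of $P$ with $t\in\Ga_z\sem\Ga_y$, then $\A_z$ is optimal for $s,t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $t\in S_{h(s)}$. Since $st\notin F$, the leaf $h(s)$ is not small.
So it is large, and no member of $\FF$ separates $s,t$. This proves both assertions that $\la_f(s,t)=\infty$.

Let $h(s)\neq h(t)$. Both terminals are residents of $x$, with $s$ a resident of the right child and $t$ of the left child.
Thus $s\in A_x^*$ and $t\in A_x^+$.
If $t\notin\p\A_x$ then $\A_x$ separates $s,t$, and (i) follows from Lemma~\ref{l:tree}(i).

If $t\in\p\A_x$ then $t\in R_x\cap\p\A_x\subs\Ga_{x'}$.
Let $zy$ be as in (ii), where $y$ is a child of $z$.
Every node of $P$ has $s$ as a resident, and no node of $P$ has $t$ as a resident.
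Hence $s\in R_y\subs R_z$ and $t\in S_z\sem S_y$.
If $y$ is the right child of $z$, then $s\in A_z^*$, and $t\in A_z$ by (\ref{e:S}).
If $y$ is the left child, then $s\in A_z^+$, and $t\in\Ga_z\cap A_z^*$ by (\ref{e:S});
as $st\notin F_z$, we have $s\notin\p\A_z$, and so $s\in A_z$.
In both cases $\A_z$ separates $s,t$, and Lemma~\ref{l:tree}(i) applies.
\end{proof}

It remains to find the edge $zy$ without walking along $P$.
We assign to each node $z$ an injective {\bf coloring} $c_z:\Ga_z\to\{1,\ldots,2\ga\}$, from the root down.
If $y$ is a child of $z$, then every $t\in\Ga_y\cap\Ga_z$ keeps its color, namely $c_y(t)=c_z(t)$.
The other guests of $y$ get distinct colors that are not used on $\Ga_y\cap\Ga_z$; this is possible by Lemma~\ref{l:tree}(ii).
We call the edge $zy$ a {\bf $c$-edge} if $\Ga_z\sem\Ga_y$ contains a terminal $t$ with $c_z(t)=c$.
An edge may be a $c$-edge for several colors $c$.

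\begin{lemma} \label{l:color}
In the setting of Lemma~\ref{l:query}(ii), let $c=c_{x'}(t)$.
If $P$ has no $c$-edge then $\la_f(s,t)=\infty$.
Otherwise, $\A_z$ is optimal for $s,t$, where $zy$ is the first $c$-edge of $P$.
\end{lemma}
\begin{proof}
Let $P'$ be the longest initial subpath of $P$ on which $t$ is a guest.
At each node of $P'$, $t$ is the unique guest of color $c$.
So no edge of $P'$ is a $c$-edge, and if $P'\neq P$ then the edge that follows $P'$ is a $c$-edge.
Now apply Lemma~\ref{l:query}(ii).
\end{proof}

Thus the search along $P$ depends on $t$ only through its color, and for a fixed color it is a path minimum query.
We answer it by the well known Cartesian tree (see \cite{DLW}).
Since $T$ may have about $\ga|U|$ nodes, we need a version whose size depends only on the number of possible ends of the path,
and we include its short proof.

\begin{lemma} \label{l:cart}
Let $X$ be a nonempty set of nodes of an edge weighted tree $T$.
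There is a rooted tree $T'$ with leaf set $X$ and $2|X|-1$ nodes, whose inner nodes are labeled by edges of $T$,
such that for all distinct $u,v\in X$ the label of $\lca_{T'}(u,v)$ is a minimum weight edge of the $uv$-path in $T$.
\end{lemma}
\begin{proof}
We use induction on $|X|$; the case $|X|=1$ is trivial.
Among the edges whose removal splits $X$ into two nonempty parts, let $e$ have minimum weight, and let $X_1,X_2$ be its two parts.
Join the trees for $X_1$ and $X_2$ under a new root labeled $e$.
Pairs within one part are handled by induction.
If $u\in X_1$ and $v\in X_2$, then $e$ lies on the $uv$-path, and every edge of this path splits $X$; so none of them is lighter than $e$.
\end{proof}

We can now complete the proof of Theorem~\ref{t:f}.
The list $\LL$ consists of the bisets $\A_z$ of the inner nodes of $T$,
and one optimal biset for each $st\in F$ with $\la_f(s,t)<\infty$.
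By Lemmas \ref{l:tree}(iii) and \ref{l:F}, $|\LL|\leq(7\ga+1)|U|$.
Below, storing or returning a biset means storing or returning its index in $\LL$.
Let $X$ consist of the leaves of $T$ and the right children of the forks, so $|X|<2|U|$.
We number $X$ so that the leaves get increasing numbers from left to right.
The data structure has the following parts.
\begin{itemize}
\item
The tree $T_0$ obtained from $T$ by suppressing the nodes with a single child; it has fewer than $2|U|$ nodes.
Each terminal $s$ stores $h(s)$, and each fork $x$ stores $\A_x$ and the number of $x'$ in $X$.
\item
A hash table that gives for each $st\in F$ an optimal biset, or $\infty$. It has at most $6\ga|U|$ keys.
\item
A hash table $D$ with $D(x,t)=c_{x'}(t)$ for each fork $x$ and each $t\in R_x\cap\p\A_x$. It has at most $\ga|U|$ keys.
\item
For each color $c\in\{1,\ldots,2\ga\}$, the tree $T_c$ given by Lemma~\ref{l:cart} for $T$ and $X$,
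where the weight of a $c$-edge is the depth of its upper end, and all other edges have weight $\infty$.
An inner node of $T_c$ stores $\A_z$ if its label is a $c$-edge with upper end $z$, and stores $\infty$ otherwise.
An array maps $X$ to the leaves of $T_c$. Each $T_c$ has fewer than $4|U|$ nodes.
\end{itemize}
The trees $T_0,T_1,\ldots,T_{2\ga}$ are preprocessed for lowest common ancestor queries.
The sets $R_z,\Ga_z$ and the colorings $c_z$ are not stored, so the total space is $O(\ga|U|)$.
Queries are answered as follows.

\medskip

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{{\bf Query}$(s,t)$} \label{alg:query}
\lIf{$st\in F$}{\Return the answer stored for $st$}
\lIf{$h(s)=h(t)$}{\Return $\infty$}
\lIf{\textnormal{$h(s)$ is to the left of $h(t)$}}{swap $s$ and $t$}
$x\gets\lca_{T_0}(h(s),h(t))$\;
\lIf{\textnormal{$(x,t)$ is not a key of $D$}}{\Return $\A_x$}
\lIf{$x'=h(s)$}{\Return $\infty$}
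$c\gets D(x,t)$\;
\Return the answer stored at $\lca_{T_c}(x',h(s))$\;
\end{algorithm}

\medskip

Each line takes $O(1)$ time. Line~2 is correct by Lemma~\ref{l:query}.
After line~4, $x$ is also the lowest common ancestor of $h(s),h(t)$ in $T$, and we have $s\in R_{x'}$ and $t\in R_x$.
So $(x,t)$ is a key of $D$ exactly when $t\in\p\A_x$, and line~5 is correct by Lemma~\ref{l:query}(i).
If $x'=h(s)$ then $P$ has no edges, so line~6 is correct by Lemma~\ref{l:color}.
In line~8, the label of $\lca_{T_c}(x',h(s))$ is a minimum weight edge of $P$.
Depth increases along $P$, so this label is the first $c$-edge of $P$ if $P$ has one, and is not a $c$-edge otherwise.
Hence line~8 is also correct by Lemma~\ref{l:color}.

This proves Theorem~\ref{t:f}, and with it Theorem~\ref{t1}.

For $\FF=\FF_k$ and $f=\psi$, each biset in $\LL$ is found by at most $|U|^2$ minimum cut computations,
and large leaves are recognized in the same way.
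Since $T$ has $O(\ga|U|)$ nodes, the construction takes polynomial time.
Note also that submodularity was never used.
For example, in a directed graph let $f(\A)$ be $|\p\A|$ plus the smaller of the numbers of arcs from $A$ to $A^*$ and from $A^*$ to $A$,
and let $\FF=\{\A:f(\A)\leq k\}$.
Then Theorem~\ref{t:f} gives $\min\{\ka(s,t),\ka(t,s),k+1\}$ in $O(1)$ time and $O(kn)$ space.

\section{Cut queries and sparse graphs (Theorem~\ref{t2})} \label{s3}

Listing the cut $\p\A\cup\de(\A)$ for each $\A\in\LL$ already lets the data structure of Theorem~\ref{t1}
answer {\mcut} queries in $O(1)$ time, with at most $(7k+1)n$ cuts.
To replace $kn$ by $\mu$, we use the fact that a node of small degree has small connectivity to every other node,
so it need not be a terminal when large cuts are considered.

Let $d(v)=\min\{\deg(v),k\}$, so $\mu=\sum_{v\in V}d(v)$. For $i=0,1,\ldots,\lfloor\log_2k\rfloor$ let
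\[
U_i=\{v\in V:d(v)\geq 2^i\} \ , \qquad k_i=\min\{2^{i+1},k\} \ .
\]
For each $i$ with $U_i\neq\empt$ we build the data structure of Theorem~\ref{t:f}
with $\FF=\FF_{k_i}$, $f=\psi$, $U=U_i$, and $\ga=k_i$.
Our list consists of the empty cut and the cuts $\p\A\cup\de(\A)$ of all the bisets listed in these structures,
and we store the size of each cut. We have
\[
\sum_i k_i|U_i| \ \leq \ \sum_{v\in V}\ \sum_{i:\,2^i\leq d(v)}2^{i+1} \ \leq \ \sum_{v\in V}4d(v) \ = \ 4\mu \ .
\]
So these structures use $O(\mu)$ space together, and the list has at most $1+\sum_i(7k_i+1)|U_i|\leq 32\mu+1$ cuts.
In addition, each node $v$ records whether it is isolated.
If it is not, it stores $j(v)=\lfloor\log_2d(v)\rfloor$ and an array with its numbers in $U_0,\ldots,U_{j(v)}$.
As $j(v)+1\leq d(v)$, this takes $O(n+\mu)$ space.

Consider a query $s,t$. If $s$ or $t$ is isolated, we return $0$ and the empty cut.
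Otherwise let $i=\min\{j(s),j(t)\}$. Then $s,t\in U_i$, and we pass the query to structure number $i$.
\begin{itemize}
\item
If $\ka(s,t)\leq k$, then $\ka(s,t)\leq\min\{d(s),d(t)\}\leq k_i$.
So the structure returns a biset that gives a minimum $st$-cut, and the stored size of this cut is $\ka(s,t)$.
\item
If $\ka(s,t)>k$, then no member of $\FF_{k_i}$ separates $s,t$, since $k_i\leq k$.
So the structure reports $\infty$, and we return $k+1$.
\end{itemize}
The query takes $O(1)$ time, and Theorem~\ref{t2} follows.

\section{Lower bounds on space and list size (Theorem~\ref{t3})} \label{s4}

For part (i) we show that two additional nodes suffice to record an arbitrary $k$-subset of a large node set.

\begin{lemma} \label{l:bits}
Let $p\geq k$ and $r\geq 1$. There are $\binom{p}{k}^r$ graphs on a common set of $k+p+2r$ nodes,
each $k$-connected and with $kp+(2k+1)r$ edges, such that any two of them differ in the answer to some {\pcon} query.
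\end{lemma}
\begin{proof}
Start with a complete bipartite graph with sides $Z$ and $W$, where $|Z|=k$ and $|W|=p$.
Choose any sequence $N_1,\ldots,N_r$ of $k$-subsets of $W$.
For each $i$ add two adjacent nodes $v_i,v'_i$ and join both of them to all the nodes of $N_i$.
The number of edges is as stated.
After the removal of any fewer than $k$ nodes, the remaining part of $Z\cup W$ is connected and meets every $N_i$.
Hence the graph is $k$-connected.

Let $w\in W$. If $w\notin N_i$ then $N_i$ is a $v_iw$-cut, so $\ka(v_i,w)\leq k$.
If $w\in N_i$, choose distinct nodes $z_u\in Z$ for $u\in N_i\sem\{w\}$. The paths
\[
(v_i,w) \ , \qquad (v_i,v'_i,w) \ , \qquad (v_i,u,z_u,w) \ \mbox{ for } u\in N_i\sem\{w\}
\]
are internally disjoint, so $\ka(v_i,w)\geq k+1$.
Thus $N_i=\{w\in W:\ka(v_i,w)>k\}$, and the answers to the queries determine the sequence $N_1,\ldots,N_r$.
\end{proof}

Given $n\geq 8k$, take $r=\lfloor n/4\rfloor$ and $p=n-k-2r\geq 3n/8$.
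The graphs in Lemma~\ref{l:bits} then have $n$ nodes and $k(p+2r)+r\leq(k+1)n$ edges.
They must have pairwise distinct representations, so the number of bits in one of these is at least
\[
r\log_2\binom{p}{k}-1 \ \geq \ \left\lfloor\frac{n}{4}\right\rfloor k\log_2\frac{3n}{8k}-1 \ = \ \Omega(kn\log(n/k)) \ .
\]
This proves part (i).

For graphs with node capacities, Hassin \& Levin \cite{HaL} showed that there can be $\Omega(n^2)$ distinct minimum cut values.
We have at most $k+1$ values, so for part (ii) we force the cuts themselves to be distinct.

\begin{lemma} \label{l:list}
For every $k\geq 4$ there is a graph on $5(k-2)$ nodes with $\lfloor(k-2)^2/4\rfloor$ node pairs of connectivity $k$,
such that no set of size at most $k$ is a cut for two of these pairs.
\end{lemma}
\begin{proof}
Let $W$ be a set of $k-2$ nodes, partitioned into sets $W_1,W_2$ whose sizes differ by at most one.
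For each $w\in W$ add four nodes $a_w^1,a_w^2,b_w^1,b_w^2$ and join them to $w$.
Then add the missing edges between $W_1$ and all the $a$-nodes, and between $W_2$ and all the $b$-nodes.
We consider the $\lfloor(k-2)^2/4\rfloor$ pairs $s\in W_1$, $t\in W_2$.

Fix such a pair. The set $(W\sem\{s,t\})\cup\{b_s^1,b_s^2,a_t^1,a_t^2\}$ has size $k$.
After its removal, every neighbor of $s$ is an $a$-node whose only neighbor is $s$, so this set is an $st$-cut.
Now consider the following $k$ subgraphs.
\begin{itemize}
\item
The four paths $(s,b_s^j,t)$ and $(s,a_t^j,t)$, $j=1,2$.
\item
For each of the $k-4$ nodes $w\in W\sem\{s,t\}$, the union $H_w$ of the two paths $(s,a_w^j,w,b_w^j,t)$, $j=1,2$.
\end{itemize}
Each of them contains an $st$-path, and no two of them share an edge or a node other than $s,t$.
Hence $\ka(s,t)=k$, and any $st$-cut $Q$ with $|Q|\leq k$ has exactly one element in each of them.
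The element in $H_w$ must meet both paths of $H_w$, so it is $w$.
Consequently $W\sem Q=\{s,t\}$, and $Q$ determines the pair.
\end{proof}

For $k\leq 3$ we use instead the complete graph on $k+1$ nodes, with any one of its pairs.
In both cases we have a graph with at most $5k$ nodes and $\Omega(k^2)$ pairs of connectivity $k$ that require distinct cuts.
Take $\lfloor n/(5k)\rfloor\geq n/(10k)$ disjoint copies of it, and add isolated nodes to get $n$ nodes.
A cut of size at most $k$ for one of the chosen pairs has exactly $k$ elements, all in the copy of this pair.
So pairs from different copies also require distinct cuts, and the list has $\Omega(kn)$ cuts.
This proves part (ii) and completes the proof of Theorem~\ref{t3}.

\begin{thebibliography}{99}

\bibitem{CH}
C.~K. Cheng and T.~C. Hu.
Ancestor tree for arbitrary multi-terminal cut functions.
{\em Annals of Operations Research}, 33:199--213, 1991.

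\bibitem{CK}
J.~Chuzhoy and S.~Khanna.
An $O(k^3\log n)$-approximation algorithm for vertex-connectivity survivable network design.
{\em Theory of Computing}, 8:401--413, 2012.

\bibitem{DLW}
E.~D. Demaine, G.~M. Landau, and O.~Weimann.
On Cartesian trees and range minimum queries.
{\em Algorithmica}, 68(3):610--625, 2014.

\bibitem{FKS}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
{\em Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{GH}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
{\em Journal of the SIAM}, 9(4):551--570, 1961.

\bibitem{HT}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
{\em SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem{HaL}
R.~Hassin and A.~Levin.
Flow trees for vertex-capacitated networks.
{\em Discrete Applied Mathematics}, 155(4):572--578, 2007.

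\bibitem{HL}
T.-H. Hsu and H.-I. Lu.
An optimal labeling for node connectivity.
In {\em ISAAC}, pages 303--310, 2009.

\bibitem{IN}
R.~Izsak and Z.~Nutov.
A note on labeling schemes for graph connectivity.
{\em Information Processing Letters}, 112(1--2):39--43, 2012.

\bibitem{KKKP}
M.~Katz, N.~A. Katz, A.~Korman, and D.~Peleg.
Labeling schemes for flow and connectivity.
{\em SIAM Journal on Computing}, 34(1):23--40, 2004.

\bibitem{M}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte.
{\em Abh. Math. Sem. Univ. Hamburg}, 37:86--97, 1972.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
{\em Algorithmica}, 7:583--596, 1992.

\bibitem{N}
Z.~Nutov.
Data structures for connectivity and cut queries. arXiv:2110.09102.
Preliminary version: Data structures for node connectivity queries, in {\em ESA}, pages 82:1--82:12, 2022.

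\bibitem{N26}
Z.~Nutov.
On $k$-connectivity oracles in $k$-connected graphs. arXiv:2601.03643, 2026.

\bibitem{PSY}
S.~Pettie, T.~Saranurak, and L.~Yin.
Space complexity of vertex connectivity oracles. arXiv:2201.00408.
Preliminary version: Optimal vertex connectivity oracles, in {\em STOC}, 2022.

\end{thebibliography}

\end{document}
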